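# Leading two-loop radiative corrections to $e^+e^-\to H^+H^-$ in the inert doublet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the prediction for $e^+e^-\to H^+H^-$ in the inert doublet model to two loops. We work in the gaugeless limit with degenerate inert scalars, where the one-loop scalar correction is known to be large. An $O(4)$ symmetry reduces the vertex corrections to a single form factor at every order. We obtain its complete two-loop term, including all scalar couplings and the top Yukawa coupling, for arbitrary energy and arbitrary Higgs, top and inert masses. The result consists of dispersion integrals over a one-loop function and five finite parameter integrals. At threshold we give the expansion for a large inert mass $m$ through order $1/m^{5/2}$. Above threshold we give all two-loop terms that are singular as $m_h/m\to0$. For $m=1.5$ TeV and $\lambda_3(m)=8$, the two-loop terms of order $\lambda_3^3$ and $\lambda_3^4$ lower the scalar correction at threshold from 18% to about 15%.

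## 1 Introduction

Future lepton colliders will test extended Higgs sectors at the percent level. One of the simplest is the inert doublet model (IDM) [2], in which a second doublet is odd under an exact $\mathbb Z_2$ symmetry. Its charged scalar can be pair produced in $e^+e^-$ annihilation. The Born cross section depends on the new sector only through the charged scalar mass, so the scalar couplings enter through loops.

One-loop corrections to this process are known in two-doublet and supersymmetric models [3]. For the IDM they were computed in full by Abouabid et al. [1]. These authors found that the $hH^+H^-$ coupling produces corrections of up to 40% near threshold for degenerate inert scalars at $\sqrt s=1$ TeV. A one-loop effect of this size calls for the next order in the same couplings.

The two-loop calculation for this process that we know of concerns the mixed QCD–electroweak terms in two-doublet models [4], and it contains no scalar self-couplings. Two-loop scalar corrections are available for trilinear Higgs couplings and for $h\to\gamma\gamma$ [5]. The closest work on heavy external scalars is that of Bahl, Braathen and Weiglein [6], who computed two-loop external-leg corrections enhanced by a trilinear coupling. Higgs exchange at a production threshold has been studied at order $\alpha\alpha_s$ for top quarks [7].

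In this work we compute the complete two-loop $\gamma H^+H^-$ and $ZH^+H^-$ vertices for degenerate inert scalars in the gaugeless limit. To our knowledge, this is the first calculation of the process beyond one loop in the scalar couplings. The main result is Eqs. (15)–(17), and its threshold expansion is Eqs. (21)–(24).

Section 2 introduces the model, and Sec. 3 derives the corrections. Section 4 presents the analytic results and Sec. 5 some benchmark points. We conclude in Sec. 6. The input parameters and the threshold integrals are treated in the appendices.

## 2 Review of the inert doublet model

### 2.1 The scalar sector

We use the potential
$$
V=\mu_1^2|H_1|^2+\mu_2^2|H_2|^2+\lambda_1|H_1|^4+\lambda_2|H_2|^4+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2+\tfrac{\lambda_5}{2}\big[(H_1^\dagger H_2)^2+{\rm h.c.}\big].
$$
For $\lambda_4=\lambda_5=0$, which is scenario I of Ref. [1], the states $H^\pm,H^0,A^0$ have a common mass $m$. Let $\phi_a$ be the four real components of $H_2$, and $G_i$ the three Goldstone fields. The interactions needed at two loops are
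$$
V\supset\frac\kappa2h\phi^2+\frac{\lambda_3}4(h^2+G^2)\phi^2+\frac{\lambda_2}4(\phi^2)^2+\frac{m_h^2}{2v}h(h^2+G^2),\qquad\kappa=\lambda_3v, \tag{1}
$$
together with the top Yukawa coupling $y_t$.

### 2.2 Approximation and parameters

We keep the lowest order in the gauge couplings and neglect all Yukawa couplings except $y_t$. The theory then has an exact $O(4)$ symmetry acting on $\phi_a$, and the inert scalars are stable.

The masses $m$ and $m_h$ are renormalized on shell, using the real part of the self-energy for $m_h$. The quartic couplings and $v$ are $\overline{\rm MS}$ parameters at the scale $\mu$, and $v$ is the loop-corrected vacuum expectation value. Appendix A relates them to $G_F$ and $\mu_2^2$. We define
$$
\ell=\frac1{16\pi^2},\quad a=\frac{\ell\kappa^2}{m^2},\quad a_2=\ell\lambda_2,\quad a_3=\ell\lambda_3,\quad r=\frac{m_h}m,\quad L_\mu=\ln\frac{m^2}{\mu^2}.
$$
From now on we set $m=1$. Loop momenta are Euclidean, and $\Delta=1/(k^2+r^2)$ is the Higgs propagator. The $\overline{\rm MS}$ bubble is
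$$
B(k^2;m_1^2,m_2^2)=-\int_0^1dx\,\ln\frac{xm_1^2+(1-x)m_2^2+x(1-x)k^2}{\mu^2},\qquad B_*\equiv B(-1;1,r^2). \tag{2}
$$

## 3 Radiative corrections to $e^+e^-\to H^+H^-$

### 3.1 Tree level and factorization

The Born cross section is [1]
$$
\sigma^0=\frac{\pi\alpha^2\beta^3}{3s}\left[1+g_H^2\frac{g_V^2+g_A^2}{(1-m_Z^2/s)^2}-\frac{2g_Hg_V}{1-m_Z^2/s}\right],\qquad\beta=\sqrt{1-4/s}, \tag{3}
$$
with $g_V=(1-4s_W^2)g_A$, $g_A=1/(4s_Wc_W)$ and $g_H=(s_W^2-c_W^2)/(2s_Wc_W)$.

At lowest order in the gauge couplings, the amplitude is fixed by the matrix elements $\langle\phi_a(k_1)\phi_b(k_2)|J^\mu|0\rangle$ of the electroweak currents. Each current has two parts.

- The part built from Standard Model (SM) fields is an $O(4)$ singlet, so its matrix element is proportional to $\delta_{ab}$. Bose symmetry then allows only $(k_1+k_2)^\mu$, which vanishes against the massless electron current.
- The inert part is an $O(4)$ current with an antisymmetric generator $T$. Its matrix element is $T_{ab}(k_1-k_2)^\mu F(s)$, with the same $F$ for every generator.

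At this order the gauge boson self-energies only fix $m_W$ and $m_Z$. Hence, to all orders in the scalar and top couplings,
$$
\sigma=\sigma^0\big|_{s_W\to\bar s_W}\,|F(s)|^2,\qquad \bar s_W^2=s_W^2+c_W^2\Delta\rho . \tag{4}
$$
The scalar sector is custodially symmetric, so a contribution to $\Delta\rho$ needs a top loop. Apart from parameter renormalization, a graph with both a top loop and an inert loop first contributes at three loops. Through two loops, $\Delta\rho$ therefore has its known SM value [8].

Let $\Gamma(s)=1+\Gamma_1+\Gamma_2+\dots$ be the coefficient of the tree structure in the on-shell one-particle-irreducible vertex. By the Ward identity, the residue of the inert propagator is $1/\Gamma(0)$, so $F=\Gamma(s)/\Gamma(0)$. With a hat denoting subtraction at $s=0$,
$$
F=1+F_1+F_2+\dots,\qquad F_1=\hat\Gamma_1,\qquad F_2=\hat\Gamma_2-\Gamma_1(0)\hat\Gamma_1 . \tag{5}
$$

### 3.2 One loop

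Consider a triangle with inert squared masses $M_1^2$ and $1$, in which a particle of mass $M$ is exchanged. Feynman parametrization gives
$$
g(s;M_1^2,M^2)=\int_{x,y,z\ge0}\frac{dx\,dy\,dz\;\delta(1-x-y-z)\;z}{xM_1^2+y+zM^2-z(1-z)-xys-i0}. \tag{6}
$$
We write $f_M(s)=g(s;1,M^2)$ and $f=f_r$. Then $\Gamma_1=af$ and $F_1=a\hat f$. The term $2\,{\rm Re}F_1$ is the large scalar correction found in Ref. [1].

### 3.3 Two loops

Every vertex graph arises by inserting the current into a line of a self-energy graph. Several insertions do not contribute:

- Insertions on $h$, $G$ or top lines vanish by the argument of Sec. 3.1.
- An insertion in a $\phi\phi$ bubble that ends on an $h\phi\phi$ vertex vanishes, because $T$ is antisymmetric.
- A graph whose two external legs meet at one vertex depends only on $k_1+k_2$.

Momentum-independent self-energies are removed by the mass counterterms. The remaining graphs fall into three categories. For the first two we use the standard dispersive treatment of subloops [9].

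**1. Exchange graphs.** Here one inert line, carrying the current, joins the two external vertices. The rest of the graph depends on a single momentum $k$ and contains a bubble of species $j=\phi,h,G,t$. Write $B_j=B(k^2;m_j^2,m_j^2)$ and $\bar B_j={\rm Re}\,B_j|_{k^2=-r^2}$. These graphs replace the one-loop kernel $\kappa^2\Delta$ by $\ell\,\mathcal D$, where
$$
\mathcal D(k^2)=\sum_j\Big[(c^j_0+c^j_1\Delta)B_j+c^j_2\Delta^2(B_j-\bar B_j)\Big]. \tag{7}
$$

| $j$ | $c_0^j$ | $c_1^j$ | $c_2^j$ |
|---|---|---|---|
| $\phi$ | $12\lambda_2^2$ | $-12\lambda_2\kappa^2$ | $2\kappa^4$ |
| $h$ | $\frac12\lambda_3^2$ | $-3\lambda_3^2r^2$ | $\frac92\lambda_3^2r^4$ |
| $G$ | $\frac32\lambda_3^2$ | $-3\lambda_3^2r^2$ | $\frac32\lambda_3^2r^4$ |
| $t$ | $0$ | $-6\lambda_3^2m_t^2$ | $-6\lambda_3^2m_t^2(4m_t^2-r^2)$ |

To obtain the first row, take $N$ real inert fields. Contracting two quartic vertices with $T$ gives $4(N+2)\lambda_2^2T$, with symmetry factor $\frac12$. The graph with one quartic vertex gives $-(N+2)\lambda_2\kappa^2$ and occurs twice. The Higgs self-energy gives $N\kappa^4/2$. We then set $N=4$.

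An $hh$ or $GG$ pair is emitted either from a contact vertex or through a Higgs propagator. This gives $\frac12\lambda_3^2(1-3r^2\Delta)^2$ and $\frac32\lambda_3^2(1-r^2\Delta)^2$, respectively. The top loop multiplies $\kappa^2\Delta^2$ by $-6(m_t^2/v^2)(k^2+4m_t^2)B_t$, up to a constant. The terms with $\bar B_j$ come from the Higgs mass counterterm.

With $\beta_j=\sqrt{1-4m_j^2/M^2}$,
$$
B_j=\bar B_j+{\rm P}\!\int_{4m_j^2}^\infty dM^2\,\beta_j\left[\frac1{k^2+M^2}-\frac1{M^2-r^2}\right].
$$
After partial fractioning, each $1/(k^2+M^2)$ turns into $\hat f_M$. Constant terms drop out, since they describe a contact vertex. We find
$$
F_{\rm ex}=\ell^2\sum_j\left\{c_1^j\bar B_j\hat f+{\rm P}\!\int_{4m_j^2}^\infty dM^2\beta_j\left[c_0^j\hat f_M-\frac{c_1^j\hat f_M}{M^2-r^2}+\frac{c_2^j(\hat f_M-\hat f)}{(M^2-r^2)^2}\right]\right\}. \tag{8}
$$
The principal value is needed only for $j=G$ when $m_h<2m,2m_t$. The integrals converge because $\hat f_M=O(M^{-4}\ln M)$ at large $M$.

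**2. Graphs with a $\phi h$ bubble.** Let $P$ be the momentum of an inert line of the one-loop triangle. There are three graphs, each with a mirror image:

- a mass-subtracted self-energy on that line;
- a bubble of momentum $P$ that ends, together with the exchanged Higgs boson, on an $hh\phi\phi$ vertex;
- a bubble that carries the external momentum.

They replace the propagator $1/(P^2+1)$ by, respectively,
$$
a\,\frac{B(P^2;1,r^2)-B_*}{(P^2+1)^2},\qquad -a_3\frac{B(P^2;1,r^2)}{P^2+1},\qquad -a_3\frac{B_*}{P^2+1}.
$$
We insert
$$
\frac{B(P^2;1,r^2)-B_*}{P^2+1}=-\int_{(1+r)^2}^\infty\frac{dM^2\,\omega}{(M^2-1)(P^2+M^2)},\qquad\omega=\frac{\sqrt{(M^2-1-r^2)^2-4r^2}}{M^2}. \tag{9}
$$
At $P^2=-1$ this gives the sum rule $\int dM^2\,\omega/(M^2-1)^2=f(0)$. Define
$$
E_n(s)=\int_{(1+r)^2}^\infty dM^2\,\frac{\omega\;g(s;M^2,r^2)}{(M^2-1)^n}. \tag{10}
$$
The six graphs then contribute to $\hat\Gamma_2$ the amount
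$$
2a^2\big[\hat E_2-f(0)\hat f\,\big]+2aa_3\big[\hat E_1-2B_*\hat f\,\big]. \tag{11}
$$

**3. Graphs without divergent subgraphs.** These derive from the kite and rainbow self-energies. Call the external vertices $A,A'$ and the internal ones $u,w$. Lines $1,\dots,5$ are

- kite: $(Au),(Aw),(uA'),(wA'),(uw)$;
- rainbow: $(Au),(AA'),(uw),(wA'),(uw)$.

Give line $i$ the Feynman parameter $x_i$, and write $x_{ij\dots}=x_i+x_j+\dots$. The spanning-tree polynomial $U$ and the two-forest polynomial $W$ are
$$
\begin{aligned}
\text{kite:}\quad&U=x_{12}x_{34}+x_5x_{1234},&&W=x_1x_2x_{34}+x_3x_4x_{12}+x_5x_{13}x_{24},\\
\text{rainbow:}\quad&U=x_{124}x_{35}+x_3x_5,&&W=x_2(x_{14}x_{35}+x_3x_5).
\end{aligned}
$$
The current splits one inert line into two, with parameters $x'$ on the side of $A$ and $x''$ on the other side. Their sum is the parameter of that line. Let $S$ be the sum over two-forests that separate the current from both $A$ and $A'$. The denominator is
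$$
\Phi=U\Big(\sum_{\rm inert}x_i+r^2\sum_{\rm Higgs}x_i\Big)-W-sS-i0. \tag{12}
$$
The vector numerator contributes a factor $J/U$. This is the fraction of the external momentum that flows through the split line when the graph is read as a network of resistances $x_i$ [10]. Four graphs have six propagators:

| Graph | Parent | Inert lines | Split line | $J$ | $S$ |
|---|---|---|---|---|---|
| $L$ (ladder) | rainbow | 1,5,4 | 5 | $x_2x_3$ | $x'x''x_{1234}+x_3(x_1x''+x_4x')+x_1x_4x_{35}$ |
| $C$ (crossed ladder) | kite | 1,5,4 | 5 | $x_2x_3-x_1x_4$ | $x'x''x_{1234}+x_1x_3x''+x_2x_4x'$ |
| $V$ (vertex correction) | kite | 1,5,4 | 1 | $x_2x_{34}+x_5x_{24}$ | $x'(x''x_{345}+x_3x_5)$ |
| $Y$ (triple Higgs) | kite | 1,3 | 1 | as for $V$ | as for $V$ |

The fifth graph, $Q$, is the ladder with $x_4=0$, so that both Higgs lines end on one $hh\phi\phi$ vertex. Integrating over all nonnegative parameters,
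$$
I_{L,C,V,Y}=\int d^6x\,\delta\big(1-\textstyle\sum x\big)\dfrac{J}{U\Phi^2},\qquad I_Q=\displaystyle\int d^5x\,\delta\big(1-\textstyle\sum x\big)\dfrac J{U^2\Phi}. \tag{13}
$$
The coupling factors are $\kappa^4$ for $L$, $C$ and $V$, $3\lambda_3r^2\kappa^2$ for $Y$, and $-\lambda_3\kappa^2$ for $Q$. The graphs $V$, $Y$ and $Q$ have mirror images.

At $s=4$ and $r=0$, with $\eta=x'-x''$, the polynomials are sums of squares:
$$
\begin{aligned}
\Phi_L&=x_5(x_1-x_4)^2+x_{124}\eta^2+x_3(x_1-x_4+\eta)^2,\\
\Phi_C&=x_{34}(x_1+\eta)^2+x_{12}(\eta-x_4)^2+x_5x_{14}^2,\\
\Phi_V&=x_{34}(\eta-x_5)^2+x_{12}x_{45}^2+x_5(\eta+x_4)^2,\\
\Phi_Y&=x_{34}\eta^2+x_{12}x_3^2+x_5(\eta-x_3)^2 .
\end{aligned}\tag{14}
$$
Thus $\Phi>0$ inside the domain for $s\le4$ and $r>0$. All lines are massive and all subgraphs are ultraviolet convergent, so no regulator is needed. The $-i0$ defines the integrals for $s>4$.

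**Result.** Adding the three categories and the last term of Eq. (5) gives
$$
\boxed{F_2=a^2X_a+a\,a_3X_b+F_{\rm ex}} \tag{15}
$$
with
$$
X_a=\hat I_L+\hat I_C+2\hat I_V+2\hat E_2-3f(0)\hat f, \tag{16}
$$
$$
X_b=6r^2\hat I_Y-2\hat I_Q+2\hat E_1-4B_*\hat f . \tag{17}
$$

Let $\delta_{\rm NLO}$ be the full relative one-loop correction of Ref. [1]. Let $F_1^{(0)}$ be $F_1$ evaluated with the tree-level coupling used there. The two calculations combine without double counting as
$$
\sigma=\sigma^0\,|1+F_1+F_2|^2\,\big(1+\delta_{\rm NLO}-2\,{\rm Re}F_1^{(0)}\big). \tag{18}
$$
By Eq. (4), this contains every gaugeless two-loop term that depends on the inert couplings. The pure SM terms follow from $\Delta\rho$.

### 3.4 Checks

The scale $\mu$ enters $F_2$ explicitly only through $\bar B_j$ and $B_*$. Using $m_h^2=2\lambda_1v^2$ and $m_t^2=y_t^2v^2/2$,
$$
\frac{\partial F_2}{\partial\ln\mu}=-\ell\,(24\lambda_1+24\lambda_2+8\lambda_3+6y_t^2)F_1 .
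$$
This cancels the running of $\kappa^2$ in $F_1$, which follows from the known equations [11]
$$
\frac{d\lambda_3}{d\ln\mu}=\ell\lambda_3(12\lambda_1+12\lambda_2+4\lambda_3+6y_t^2),\qquad \frac{dv}{d\ln\mu}=-3\ell y_t^2v .
$$

For $1\ll M^2\ll|s|$ one has $\hat f_M\simeq-1/(2M^2)$. Equation (8) then gives $F_2\simeq-\ell^2(6\lambda_2^2+\lambda_3^2)\ln(-s)$ at high energy. The coefficient is the known two-loop anomalous dimension of $H_2$ [11].

Further checks, which test the graphs of the third category, are given in Sec. 4.2 and Appendix B.

## 4 Analytic results

### 4.1 The threshold

The limit of $\sigma/\sigma^0$ as $\beta\to0$ is governed by $F(4)$. For $r<2$, the one-loop functions at this point are
$$
\hat f=\frac23\left[2+(3-2r^2)\ln r+\frac{2-7r^2+2r^4}{r\sqrt{4-r^2}}\arccos\frac r2\right], \tag{19}
$$
$$
B_*=2-L_\mu-r^2\ln r-r\sqrt{4-r^2}\,\arccos\frac r2 . \tag{20}
$$
In Appendix B we show that the exchange graphs reduce exactly to one integral of elementary functions,
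$$
F_{\rm ex}=\frac23\ell^2\int_0^1dy\,(2y-1)\,\mathcal D\!\left(\frac{(1-y)^2}y\right), \tag{21}
$$
and that the other graphs have the expansions
$$
X_a=\frac{\pi^2(2\ln2-1)}{6r^2}+\frac{\pi}{3r}\,(3+2\ln r)+O(\ln^2r), \tag{22}
$$
$$
X_b=-4B_*\hat f+\frac{2\pi^2}3\ln r+\pi^2\ln\frac92+\frac72\zeta_3+\frac{5\pi^2-8}3-\frac{16\pi}3\gamma\sqrt r+O(r\ln^2r). \tag{23}
$$
Here $\gamma=4\sqrt\pi\,\Gamma(\frac34)/\Gamma(\frac14)\simeq2.396$. The term in $\sqrt r$ comes from intermediate states in which the kinetic energy of the inert pair is of order $m_h$.

At fixed couplings and SM masses, $a\propto1/m^2$. Equations (21)–(23) therefore give the whole of $F_2(4)$ up to terms of order $m^{-3}\ln^2m$.

The coupling $\lambda_2$ is absent from $F_1$. Its two-loop contribution is
$$
F_2\big|_{\lambda_2}=\Big(28-\frac{8\pi^2}3\Big)a_2^2+a\,a_2\Big[12L_\mu\hat f+\frac{28\pi^2}3-92-\frac{2\pi}3r+O(r^2\ln r)\Big]. \tag{24}
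$$
The two constants are $1.681$ and $0.116$. The dependence on $\lambda_2$ is therefore weak at fixed $\lambda_3(m)$. If $\mu_2^2$ is held fixed instead, $\lambda_2$ also shifts $\kappa$ through Eq. (A.2).

### 4.2 Above threshold

Let $r\to0$ with $\beta>0$ and the other parameters fixed. Logarithms of $r$ then arise only from soft Higgs bosons. At leading power these attach to the external lines through the cubic vertex, since soft $hh\phi\phi$ and $hhh$ vertices cost a power of $r$. The soft factor thus exponentiates as in QED [12].

The coupling in the exponent is the on-shell coupling at zero momentum transfer. By the Higgs low-energy theorem [13] it equals $\sqrt{Z_h}\,\partial m^2/\partial v$. Equations (A.2) and (7) give
$$
\frac{\partial m^2}{\partial v}=\kappa\big[1+a-2a_3(2-L_\mu)+6a_2L_\mu\big],\qquad Z_h=1-\frac a3+\frac{\ell m_t^2}{v^2}\Big(4+6\ln\frac{m_t^2}{\mu^2}\Big).
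$$
All singular two-loop terms are therefore contained in
$$
F_2=\tfrac12F_1^2+\delta_\kappa F_1+O(r^0),\qquad\delta_\kappa=\frac53a-4a_3(2-L_\mu)+12a_2L_\mu+\frac{\ell m_t^2}{v^2}\Big(4+6\ln\frac{m_t^2}{\mu^2}\Big). \tag{25}
$$

The same coupling checks Eq. (22). At threshold, $\hat f=\pi/(3r)+1+2\ln r+O(r)$. The Yukawa-potential term $\pi a/(3r)$ must be multiplied by the short-distance factor $1+a(1+2\ln r)$. It must also be multiplied by the factor $1+2a$ from $(\partial m^2/\partial v)^2$. This reproduces the coefficient $3+2\ln r$, which Appendix B obtains graph by graph.

## 5 Benchmark points

We take $m=1.5$ TeV, which corresponds to the threshold at a 3 TeV collider, with $m_h=125$ GeV, $v=246$ GeV and $\mu=m$. Substituting $r=1/12$ in Eqs. (19)–(23) gives
$$
\hat f=8.33,\qquad X_a\simeq66.7,\qquad X_b\simeq-53.9 .
$$
The inert loop in the Higgs propagator adds $-a^2\hat f/3$, up to a term without enhancement. The table lists the corrections to $\sigma/\sigma^0$ as $\beta\to0$.

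| $\lambda_3(m)$ | One loop: $2F_1$ | Two loops: terms of order $\lambda_3^3$ and $\lambda_3^4$ in $2F_2+F_1^2$ |
|---|---|---|
| 4 | $+4.5\%$ | $-0.6\%$ |
| 6 | $+10.2\%$ | $-1.8\%$ |
| 8 | $+18.2\%$ | $-3.6\%$ |

The negative $\lambda_3^3$ term, which is dominated by the $hh\phi\phi$ vertex, outweighs the positive term from double Higgs exchange. For $\lambda_2=2$, Eq. (24) adds about $0.05\%$.

The table omits the $h$, $G$ and top loops of Eq. (21), which are of order $\lambda_3^2$. Its last column uses the truncated expansions (22) and (23), so it should be read as an estimate. At a 1 TeV threshold $r=1/4$, and these expansions are not reliable. The exact expressions (16) and (17) must be used there.

## 6 Conclusions and discussions

We have obtained the complete gaugeless two-loop correction to $e^+e^-\to H^+H^-$ for degenerate inert scalars, at arbitrary energy. Equation (18) combines it with the full one-loop result. We have also given the large-mass expansion at threshold and the logarithmic terms above threshold. For heavy scalars with a large $\lambda_3(m)$, the leading two-loop terms remove about a fifth of the one-loop scalar enhancement.

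The argument of Sec. 3.1 applies to every generator of $O(4)$. The same form factor therefore corrects $e^+e^-\to H^0A^0$ and the Drell–Yan amplitudes for inert pair production.

The calculation has three limitations. It does not cover split inert masses, for which the $O(4)$ symmetry is broken and $H^\pm$ can decay. It includes two-loop terms with additional gauge couplings only through the product in Eq. (18). Finally, we have evaluated the integrals (13) only in the limits of Sec. 4 and have not integrated them numerically.

## Appendix A: Relation to the input parameters

One-loop relations suffice, since $\kappa$ first appears in $F_1$. We restore $m$ in this appendix. In the gaugeless limit, $(\sqrt2G_F)^{-1}$ equals $v^2$ times the coefficient of the charged Goldstone kinetic term. The $hG$ and $tb$ loops give
$$
\frac1{\sqrt2G_F}=v^2+\ell\Big(\frac{m_h^2}2+3m_t^2-6m_t^2\ln\frac{m_t^2}{\mu^2}\Big). \tag{A.1}
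$$
With $A_0(x)=x[\ln(x/\mu^2)-1]$, the inert pole mass is
$$
m^2=\mu_2^2+\tfrac12\lambda_3v^2+\ell\big[6\lambda_2A_0(m^2)+\tfrac12\lambda_3A_0(m_h^2)-\kappa^2B_*\big]. \tag{A.2}
$$
These equations determine $v$ and $\lambda_3$ from $G_F$, the masses, $\lambda_2$ and the $\overline{\rm MS}$ parameter $\mu_2^2$.

## Appendix B: Details of the threshold integrals

### B.1 Exchange graphs

Define $\int_k=\int d^4k/\pi^2$, $D_\pm=k^2\pm2ik_0$ and $\mathcal G=1/(D_+D_-)$. Route the relative momentum of the pair through the Higgs line that joins the external vertices, and expand to first order in it. This gives
$$
f(4)=\frac23\int_k\Delta^2\,\mathbf k^2\mathcal G,\qquad f(0)=\int_k\Delta^2\frac{ik_0}{D_+}. \tag{B.1}
$$
With $x=k^2$ and $R=\sqrt{x^2+4x}$, the angular integrations yield
$$
f(4)=\int_0^\infty dx\,\Delta^2\,\frac{(x+4)R-x^2-6x}{12},\qquad f(0)=\int_0^\infty dx\,\Delta^2\,\frac{x(x+2-R)}4 .
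$$
For $x=(1-y)^2/y$, the two weights differ by $\frac23y(1-y)$. An integration by parts gives
$$
\hat f_M=\frac23\int_0^1dy\,\frac{2y-1}{x+M^2}.
$$
This proves Eq. (19), and Eq. (21) follows by linearity.

For Eq. (24) we use $B_\phi=2-L_\mu+\frac{1+y}{1-y}\ln y$. The coefficient of $a_2^2$ is
$$
8\int_0^1dy\Big[\frac2{1-y}-3-2y\Big]\ln y=28-\frac{8\pi^2}3 .
$$
By Eq. (8), the coefficient of $aa_2$ is $-12\bar B_\phi\hat f$ plus a function analytic in $r^2$, where $\bar B_\phi=-L_\mu+r^2/6+O(r^4)$. Expanding the integrand of Eq. (21) in $1-y$ gives the value of that function at $r=0$:
$$
8\sum_{n\ge2}\frac{n-1}{n(n+1)}\Big[\frac1{n-1}-\frac3n+\frac2{n+1}\Big]=\frac{28\pi^2}3-92 .
$$

### B.2 The coefficient $X_a$

We use the expansion by regions [14]. A loop momentum can be

- hard, $k\sim1$;
- soft, $k\sim r$;
- potential, $k_0\sim r^2$ and $|\mathbf k|\sim r$;
- intermediate, $k_0\sim r$ and $|\mathbf k|\sim\sqrt r$, which has a scale only when accompanied by a soft loop.

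In the potential region $\mathcal G\to\pi\delta(k_0)/(2\mathbf k^2)$. An exchange kernel $K(\mathbf k^2)$ then contributes $\frac23\int_0^\infty d|\mathbf k|\,K$, which equals $\Pi\equiv\pi/(3r)$ for $K=\Delta$. Hard and soft loops give only logarithms and constants. In particular,
$$
f(4)=\Pi+\ln r+O(r),\qquad f(0)=-\ln r-1+O(r).
$$

*Order $1/r^2$.* Both loops must be potential, which happens only in the ladder. In Eq. (14) this is the region $x_1-x_4\sim\eta\sim r$, and the quadratic form in these two variables has determinant $U$. Integrating both over the real line gives
$$
I_L\simeq\frac{\pi}{4r^2}\int dx_{14}\,dx_2\,dx_3\,dx_5\;\delta\big(1-\textstyle\sum x\big)\dfrac{x_2x_3}{U^{5/2}x_{23}}.
$$
The integral is projective, so we may set $x_2=\cos^2\theta$ and $x_3=\sin^2\theta$. Integrating over $x_{14}$ and $x_5$,
$$
I_L\simeq\frac{2\pi}{3r^2}\int_0^{\pi/2}d\theta\,(\cot^2\theta-\theta\cot^3\theta)=\frac{\pi^2(2\ln2-1)}{6r^2}. \tag{B.2}
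$$
As a check, consider the zero-energy $P$ wave in the Yukawa potential of strength $\pi a$. Its second-order term at the origin is
$$
a^2\Pi^2\int_0^\infty dt\,dt'\,e^{-t-t'}\min(1,t'^3/t^3)=a^2\Pi^2\big(3\ln2-\tfrac32\big),
$$
in agreement with Eq. (B.2). Corrections within this region are of relative order $r^2$.

*Order $1/r$.* Exactly one loop is potential. There are four contributions.

1. In $I_L$, a potential outer loop with a hard or soft inner loop gives $\Pi\,[f(4)-\Pi]=\Pi\ln r$.
2. A potential loop through the current can be attached to a soft box, in $I_L$ or in $I_C$. The two boxes contain $1/[(2ik_0)(-2ik_0)]$ and $1/(2ik_0)^2$, and they cancel. A hard box leaves a scaleless potential loop.
3. In $I_V$, the potential loop multiplies the vertex correction at zero momentum transfer, $\int_0^1dw\,w/[w^2+r^2(1-w)]\simeq-\ln r$. Thus $2I_V$ gives $-2\Pi\ln r$.
4. The term $-3f(0)\hat f$ gives $3\Pi(1+\ln r)$.

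The integral $E_2$ has no potential region, since $M^2-1>2r$. The four terms sum to $\Pi(3+2\ln r)$.

*Order $1/\sqrt r$.* Individual graphs contain such terms, from an intermediate loop accompanied by a soft Higgs boson. At leading power the soft boson has eikonal couplings to both inert lines. The sum over its attachments is independent of the time at which the other boson is exchanged. The intermediate loop therefore factors out and is scaleless, so these terms cancel. This establishes Eq. (22).

### B.3 The coefficient $X_b$

In $I_Y$, the leading region is a potential loop with a soft subtriangle. The latter equals $(\pi/|\mathbf k|)\arctan(|\mathbf k|/2r)$. Hence
$$
6r^2\hat I_Y=4\pi r^2\int_0^\infty\frac{dk\,\arctan(k/2r)}{k(k^2+r^2)}+O(r\ln^2r)=2\pi^2\ln\tfrac32+O(r\ln^2r). \tag{B.3}
$$

For the other terms, let $\tilde B=B(D_+-1;1,r^2)-B_*$ and $B_4=B(-4;1,1)=2-L_\mu$. As in Eq. (B.1),
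$$
I_Q(4)=\frac23\int_k\Delta^2k^2\mathcal G\int_{k'}\mathbf k\!\cdot\!\mathbf k'\,\Delta(k-k')\,\mathcal G(k'),\qquad E_1(4)=-\frac23\int_k\Delta^2\mathbf k^2\mathcal G\tilde B .
$$
At $s=0$, the Ward identity for the parent self-energy gives $I_Q(0)-E_1(0)=J_4$, with $J_4$ defined below.

Now use
$$
\mathbf k\!\cdot\!\mathbf k'=\tfrac12\big[k^2+r^2+k'^2-\Delta^{-1}(k-k')\big]-k_0k_0',\qquad 2k^2\mathcal G=D_+^{-1}+D_-^{-1},\qquad 4ik_0\mathcal G=D_-^{-1}-D_+^{-1}.
$$
Up to terms odd in $k_0$, the inner integral in $I_Q(4)$ becomes
$$
\tfrac12(k^2+r^2)\int_{k'}\Delta(k-k')\mathcal G(k')+\tfrac12(B_*-B_4)+\tfrac12(1-ik_0)\tilde B .
$$
With $4k_0^2=\mathcal G^{-1}-k^4$, we obtain the exact reduction
$$
2\hat E_1-2\hat I_Q=-\tfrac23J_1-\tfrac23(B_*-B_4)J_2-2J_3+\tfrac83J_4, \tag{B.4}
$$
where
$$
J_1=\int_k\!\int_{k'}k^2\Delta(k)\mathcal G(k)\Delta(k-k')\mathcal G(k'),\quad J_2=\int_kk^2\Delta^2\mathcal G,\quad J_3=\int_kk^2\Delta^2\mathcal G\tilde B,\quad J_4=\int_k\Delta^2\frac{ik_0\tilde B}{D_+}.
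$$
We evaluate these four terms up to $O(r\ln^2r)$.

**$J_2$.** The potential region gives $J_2\simeq\pi/(2r)$, and $B_*-B_4\simeq-\pi r$. Their product is $-\pi^2/2$.

**$J_4$.** We may set $r=0$. With $t=M^2-1$, Eq. (9) gives
$$
J_4=-\int_0^1dw\int_0^\infty\frac{(1-w)\,dt}{(1+t)(w+t)}=-1 .
$$

**$J_3$.** Equation (9) gives $J_3=-\int dt\,(\omega/t)N(t)$, where $N=\int_kk^2\Delta^2/[D_-(D_++t)]$. At $r=0$ the identity $t=(D_++t)+D_--2k^2$ reduces $N$ to bubbles:
$$
N(t)=\frac1t\int_0^1dx\,\big[2\ln(1+\tau t)-\ln(1+t/x)\big],\qquad\tau=\frac x{(1-2x)^2}.
$$
The $t$ integration gives $J_3=-\int_0^1dx\,[2\Psi(\tau)-\Psi(1/x)]$, with $\Psi(\tau)=\zeta_2-{\rm Li}_2(1-\tau)$. Integrating by parts, $\int_0^1dx\,\Psi(1/x)=\pi^2/3$ and
$$
\int_0^1dx\,\Psi(\tau)=\frac{\pi^2}{12}+\frac12\int_0^1dx\,\Big[\frac1{1-x}+\frac2{4x-1}\Big]\ln\tau=\frac{\pi^2}{12}+\frac{\pi^2}6+\frac{\pi^2}4 .
$$
The last term uses $2{\rm Li}_2(\frac13)-{\rm Li}_2(-\frac13)=\frac{\pi^2}6-\frac12\ln^23$.

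The first correction comes from $t\sim r$, where $N\simeq\pi\sqrt{2/t}$ and $\omega/t\simeq\sqrt{1-4r^2/t^2}$. Since $\int_0^\infty du\,u^{-1/2}[1-\theta(u-1)\sqrt{1-u^{-2}}]=\gamma$, we find
$$
J_3=-\frac{2\pi^2}3+2\pi\gamma\sqrt r .
$$

**$J_1$.** For the terms of order $r^0$, split the integral at $|k|=\epsilon$, with $r\ll\epsilon^2\ll1$. Below the cut both loops are potential, and they give
$$
2\pi\int_0^\epsilon\frac{k\,dk\,\arctan(k/r)}{k^2+r^2}\simeq\pi^2\ln\frac\epsilon{2r}.
$$
Above the cut we set $r=0$ and use the Gegenbauer method [15]. With $y$ as in Sec. B.1,
$$
\mathcal G=\frac y{k^2(1-y)}\sum_{n\ge0}(-y)^nC^{(1)}_{2n}(k_0/|k|).
$$
The angular integrations give
$$
\int dy\,dy'\,\frac{(1+y)(1+y')}{yy'}\,\frac{y_<}{(1-y_<)^2}\,\frac{{\rm artanh}\,z}z,\qquad z=\frac{y_<(1-y_>)}{1-y_<},
$$
where $y_<$ and $y_>$ are the smaller and larger of $y,y'$. In the variables $z$ and $u=yy'\in(z^2,1)$, the measure multiplying $({\rm artanh}\,z)/z$ is
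$$
\Big[\frac{1+2z}{(1+z)u}+\frac4{1-u}+\frac1{u+z}\Big]du\,dz .
$$
For the two orderings of $y$ and $y'$, the cut is $1-u>\epsilon(1+z)$ or $1-u>\epsilon(1+z)/z$. Their sum is
$$
\int_0^1dz\,\frac{{\rm artanh}\,z}z\Big[8\ln\frac{1-z}\epsilon-6\ln z+\frac{4\ln z}{1+z}\Big]=-\pi^2\ln\epsilon-\frac{21}2\zeta_3+\frac{21}4\zeta_3-\frac{\pi^2}2\ln2 .
$$

The term in $\sqrt r$ arises when $k$ is intermediate and $q=k'-k$ is soft. In that region $\int_k\mathcal G(k)\mathcal G(k+q)=\pi\,|2q_0|^{-3/2}$. In analytic regularization, the soft integral then gives
$$
-\sqrt2\,\pi\int_0^\infty dq_0\,q_0^{-3/2}\sqrt{q_0^2+r^2}=2\pi\gamma\sqrt r .
$$
Altogether,
$$
J_1=-\pi^2\ln r-\frac{3\pi^2}2\ln2-\frac{21}4\zeta_3+2\pi\gamma\sqrt r .
$$
The same scalar graph occurs in the two-loop QED vacuum polarization. Its threshold logarithm is accompanied by the same combination of $\ln2$ and $\zeta_3$ (Eq. (7) of Ref. [16]), which checks the constants.

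Inserting $J_1,\dots,J_4$ in Eq. (B.4) and adding Eq. (B.3) gives Eq. (23).
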